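\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\es}{e_{\rm s}}
\newcommand{\ue}{{\bf e}}
\newcommand{\Hp}{H^{\rm per}_L}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{A short proof of stripe formation in Ising models with competing interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model on $\Z^d$, $d\ge2$, in which a nearest neighbor
ferromagnetic coupling $J$ competes with an antiferromagnetic interaction
decaying like $r^{-p}$. Giuliani and Seiringer proved that, if $p>2d$ and $J$
is slightly below the ferromagnetic threshold, periodic stripes of optimal
width are infinite volume ground states. We give a short, self-contained proof
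of this theorem, of the accompanying quantitative energy bound, and of the
description of the ground states that are invariant under $d-1$ translations.
The proof works for all $p>d+2$. We split the energy into contributions of
lattice lines, bound each of them by a telescoping identity, and show that two
directions can gain energy at the same site only near a corner of a domain
wall. Neither a decomposition into good and bad regions nor reflection
positivity is needed.
\end{abstract}

\section{Introduction and main results}\label{sec1}

A short range attraction frustrated by a long range repulsion tends to produce
periodic patterns, the stripes of thin magnetic films being a standard example
\cite{DMW00,MWRD95}. Finding the best pattern within a given family is usually
a matter of computation. The difficulty lies in excluding all other
configurations, especially when the pattern has to select a direction in space.

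For Ising models with power law repulsion, the one-dimensional problem was
solved by Giuliani, Lebowitz and Lieb \cite{GLL06} by means of reflection
positivity \cite{FILS78}. In higher dimensions, after work on corner energies
\cite{GLL11} and on the asymptotics of the ground state energy \cite{GLS},
Giuliani and Seiringer \cite{GS} proved that stripes are exact ground states
near the ferromagnetic transition, for decay exponents $p>2d$. They express the
energy in terms of droplets, localize it to bad tiles and good regions, deform
and slice these regions, and control the interactions lost along their
boundaries. Goldman and Runa \cite{GR} introduced a splitting of the energy
along the coordinate directions, with which Daneri and Runa \cite{DR} obtained
a second proof, valid for $p\ge d+2$ and also in the continuum. That proof
rests on a rigidity theorem, a stability estimate, and again a decomposition
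into good and bad regions. Both proofs use reflection positivity. Recently,
Reggiani \cite{Re} proved the optimality of stripes for the isotropic
Ohta--Kawasaki and Yukawa energies in the continuum by a different method,
based on comparison kernels.

In this paper we show that on the lattice the geometric analysis can be replaced
by a counting argument. Let $h^*$ be the optimal stripe width and $e^*<0$ the
corresponding energy per site. The energy is bounded below by a sum of
one-dimensional energies, one for each lattice line, plus a fixed cost for each
corner of a domain wall. A line has energy at least $e^*$ per site. Since a
site belongs to $d$ lines, this bound is off by a factor $d$. We therefore
charge the energy of each line only to sites within a distance $R$, of order
$h^*$, from a domain wall crossing that line. A site charged by two lines has a
corner in an $R\times R$ square next to it, so the overcounting is at most
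$|e^*|R^2$ per corner. For $p>d+2$ this tends to zero at the transition, and is
absorbed by the cost of the corner.

\medskip

We now fix the notation. Let $d\ge2$ and $p>d+2$, which includes the range
$p>2d$ of \cite{GS}. The formal Hamiltonian of $\s\in\{\pm1\}^{\Z^d}$ is
\begin{equation}\label{H}
H(\s)=-J\sum_{\langle x,y\rangle}(\s_x\s_y-1)
+\sum_{\{x,y\}}\frac{\s_x\s_y-1}{|x-y|^p},
\end{equation}
with sums over nearest neighbor pairs and over all pairs of distinct sites,
respectively. We set
\begin{equation}\label{v}
v(n)=\sum_{y\in\Z^{d-1}}(n^2+|y|^2)^{-p/2},\qquad
J_c=\sum_{n\ge1}n\,v(n),\qquad \tau=2(J-J_c),
\end{equation}
and always assume $-1\le\tau<0$. Let $\es(h)$ be the energy per site of the
striped configuration $\s^{(h)}_x=(-1)^{\lfloor x_1/h\rfloor}$, and let
$e^*=\min_{h\in\mathbb N}\es(h)$. A minimizer $h^*$, which need not be unique,
is an {\it optimal width}. The translates and lattice rotations of the
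corresponding $\s^{(h^*)}$ are the {\it optimal striped configurations}.

For finite $X\subset\Z^d$, let $H_X(\s)$ be the sum of those terms of
\eqref{H} that involve a site of $X$. We call $s$ an {\it infinite volume
ground state} if $H_X(\s)\ge H_X(s)$ whenever $X$ is finite and $\s=s$ outside
$X$. Its {\it sector} consists of the infinite volume ground states that differ
from $s$ at finitely many sites, and is {\it trivial} if it contains only $s$.
The next two statements are Theorems 1 and 2 of \cite{GS}, together with their
higher-dimensional versions.

\begin{theorem}\label{thm1}
There is $\varepsilon=\varepsilon(d,p)>0$ such that, for
$J_c-\varepsilon<J<J_c$, every optimal striped configuration is an infinite
volume ground state with trivial sector.
\end{theorem}

\begin{theorem}\label{thm2}
For the same values of $J$, let $s$ be an infinite volume ground state that is
invariant under translations by $d-1$ linearly independent lattice vectors, and
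let $\nu\in\Z^d\setminus\{0\}$ be orthogonal to them. Then there is an integer
$k$ such that, on each of the half-spaces $x\cdot\nu>k$ and $x\cdot\nu<-k$, the
state $s$ coincides with an optimal striped configuration.
\end{theorem}

Both follow from a lower bound on the energy in terms of local defects, which
we define next.

\subsection{Corners, runs and defects}

\subsubsection{Corners}

A nearest neighbor bond is {\it broken} if its two spins differ. A unit square
of $\Z^d$ has zero, two or four broken sides, and we call it a {\it corner} if
two adjacent sides are broken. We let $N_c$ be the number of corners, those
with four broken sides being counted twice, as in \cite{GS}. We shall often use
the following fact.
\begin{itemize}
\item[(F)] {\it If a rectangular box, of any dimension and possibly infinite,
contains no corner, then on this box $\s$ depends on at most one coordinate.}
\end{itemize}
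Indeed, in such a box the side opposite to a broken side of a unit square is
broken as well. Denoting the unit vectors by $\ue_i$, a broken bond
$\{x,x+\ue_i\}$ thus forces all bonds $\{y,y+\ue_i\}$ of the box with $y_i=x_i$
to be broken. Two such walls with different $i$ would meet at a corner. Hence
all broken bonds are parallel, which proves (F).

\subsubsection{Runs}

A {\it run} is a maximal string of consecutive equal spins on a line parallel
to a coordinate axis. We let $h_i(x)\in\mathbb N\cup\{\infty\}$ be the length
of the run through $x$ in direction $i$, and set $h(x)=\min_ih_i(x)$ and
$\es(\infty)=0$. The only length scale in the proof is
\begin{equation}\label{R}
R=\big\lceil\,2|\tau|/|e^*|\,\big\rceil .
\end{equation}
Let $\beta=p-d-1>1$, and write $a\asymp b$ if $a/b$ lies between two positive
constants depending only on $d$ and $p$. The explicit formula for $\es(h)$
gives (see Section \ref{sec:width})
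\begin{gather}
-e^*\asymp|\tau|^{1+1/\beta},\qquad h^*\asymp R\asymp|\tau|^{-1/\beta},
\qquad 2h^*\le R,\label{scales}\\
\tau<h\,\es(h)<0\quad\text{for }R<h<\infty.\label{long}
\end{gather}
We measure the deviation of a length from the optimal ones by
\begin{equation}\label{g}
g(h)=\begin{cases}\es(h)-e^*&\text{if }h\le R,\\
|e^*|/2&\text{if }R<h\le\infty.\end{cases}
\end{equation}
This function is nonnegative, takes finitely many values, and vanishes exactly
at the optimal widths. By \eqref{long}, $g(h)\ge\frac12(\es(h)-e^*)$ for all
$h$.

\subsubsection{Defects and their cost}

A {\it mismatch} is a pair of consecutive runs on a line whose lengths are two
different optimal widths, and $N_m$ is the number of mismatches. There are none
if $h^*$ is unique. A {\it defect} is a corner, a mismatch, or a site $x$ with
$g(h(x))>0$. Given $\kappa>0$, the total cost of the defects of $\s$ is
\begin{equation}\label{D}
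\DD(\s)=2^{-p/2}N_c+\sum_xg(h(x))+\kappa N_m .
\end{equation}
Defects are local: their presence and their cost are determined by the spins
within distance $R$ of them. Optimal striped configurations have no defects.

We call $\s$ {\it $L$-periodic} if it is invariant under $L\Z^d$. In this case
sites, lines and defects are counted modulo $L\Z^d$, and the energy per period is
\begin{equation}\label{Hper}
\Hp(\s)=2J\sum_{i=1}^dD(\ue_i)-\sum_{z\ne0}\frac{D(z)}{|z|^p},\qquad
D(z)=\#\{x \bmod L:\ \s_x\ne\s_{x+z}\}.
\end{equation}

\begin{theorem}\label{thm3}
There is $\varepsilon=\varepsilon(d,p)>0$ such that, for
$J_c-\varepsilon<J<J_c$ and a suitable $\kappa=\kappa(d,p,J)>0$, the following
holds.
\begin{itemize}
\item[(a)] Every $L$-periodic $\s$ satisfies $\Hp(\s)\ge e^*L^d+\DD(\s)$.
\item[(b)] If $\s$ agrees with an optimal striped configuration $\s^*$ outside
a finite set $X$, then $H_X(\s)\ge H_X(\s^*)+\DD(\s)$.
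\end{itemize}
\end{theorem}

{\bf Remark.} The slicing in Section \ref{sec:slice} is a lattice form of the
splitting of \cite[Lemma 3.2]{GR}, also used in \cite{DR}. The corner energy
$2^{1-p/2}$, and the idea of letting corners pay for errors, come from
\cite{GLL11,GLS,GS}. Lemma \ref{lm1} is the chessboard estimate of
\cite{GLL06,GLL07}, with a remainder. To our knowledge, its proof by the
identity \eqref{tele} is new, as is Lemma \ref{lm2}, which takes the place of
the localization arguments of \cite{GS,DR}. We do not recover the results of
\cite{DR} for $p=d+2$ or for the continuum.

\subsection{Consequences of the energy bound}

{\bf Proof of Theorem \ref{thm1}.} Let $\s$ agree with $\s^*$ outside a finite
set $X$. If $\s$ has no corner, then by (F) it depends on one coordinate only,
and so it equals $\s^*$. Otherwise $H_X(\s)\ge H_X(\s^*)+2^{-p/2}$. Thus $\s^*$
is an infinite volume ground state, and no $\s\ne\s^*$ of this kind is one.
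\qed

\medskip

{\bf Proof of Theorem \ref{thm2}.} Let $L$ be a multiple of $2h^*$, let
$\Lambda=[-L/2,L/2)^d\cap\Z^d$, and let $\s^L$ denote the $L$-periodic
extension of $\s|_\Lambda$. Since $\sum_{z\neq 0}|z|^{1-p}<\infty$, the
interaction between $\Lambda$ and its complement is $O(L^{d-1})$, so
$H_\Lambda(\s)=\Hp(\s^L)+O(L^{d-1})$ uniformly in $\s$. Replacing $s$ by
$\s^{(h^*)}$ inside $\Lambda$ cannot lower the energy, whence
\[
\Hp(s^L)\le e^*L^d+O(L^{d-1}).
\]
By Theorem \ref{thm3}(a), $s^L$ has $O(L^{d-1})$ defects per period. By
locality, $s$ has $O(L^{d-1})$ defects in $\Lambda$. On the other hand, the
orbit of any one defect under the given translations has at least $cL^{d-1}$
members in $\Lambda$ for large $L$, with $c>0$ independent of the orbit. So
there are finitely many orbits, and all defects lie in a slab orthogonal to
$\nu$.

If $|x\cdot\nu|>k$ with $k$ large enough, no defect meets the cube
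$|y-x|_\infty\le2R$. By (F), $s$ depends there on a single coordinate, say
$y_1$. At the sites $y$ of $Q_x=\{y:|y-x|_\infty\le R\}$ the runs in the other
directions are longer than $R$, so $h_1(y)=h(y)$ is an optimal width. As there
are no mismatches, $s$ agrees on $Q_x$ with an optimal striped configuration.
For neighboring $x,x'$, the box $Q_x\cap Q_{x'}$ has sides of at least
$2R\ge4h^*$ sites, which is enough to determine that configuration. It is
therefore the same throughout each of the two half-spaces, since these are
connected. \qed

\medskip

The quantitative bound of \cite[Theorems 3 and 3$'$]{GS} is phrased in terms of
a partition of $\Z^d$ into cubic {\it tiles} of side $\ell$. A {\it hole} is a
cube of side $\ell/5$ on which $\s$ is constant, and
$\mathcal N_B^{\rm hole}$ is the number of tiles containing one. The tiles that
carry neither a hole nor a corner form the {\it good regions} $G$. In each of
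these, all broken bonds point in one direction $i$, and $A_h(G)$ is the volume
of the portions of stripes of width $h$ in $G$. All we need is that the sites
counted by $A_h(G)$ belong to runs of length $h$ in direction $i$ that are
contained in $G$.

\begin{corollary}\label{cor}
There are $C_0,C_1>0$, depending only on $d$ and $p$, such that in the
situation of Theorem \ref{thm3}(b), and for every $\ell\ge C_0h^*$,
\begin{align*}
H_X(\s)\ge H_X(\s^*)
&+C_1\Big(N_c+(J_c-J)^{\frac{p-d}{p-d-1}}\,\ell^d\,\mathcal N_B^{\rm hole}\Big)\\
&+\frac12\sum_{h\ne h^*}\sum_G\big(\es(h)-\es(h^*)\big)A_h(G).
\end{align*}
\end{corollary}

{\bf Proof.} By \eqref{scales} we can choose $C_0$ so that
$\lfloor\ell/5\rfloor>R$. Each site of a hole then has $g(h(x))=|e^*|/2$. Thus
a tile with a hole contributes at least $\frac12|e^*|(\ell/10)^d$ to
$\sum_xg(h(x))$, and $|e^*|\asymp(J_c-J)^{(p-d)/(p-d-1)}$.

Next, let $x$ be counted by $A_h(G)$. Then $h<\ell$, since otherwise the run of
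$x$ would meet some tile of $G$ in at least $\ell/2$ sites, and that tile would
contain a hole. The runs through $x$ in the other directions cross a whole
tile. Hence $h(x)=h$, and $x$ contributes $g(h)\ge\frac12(\es(h)-e^*)$. No site
has been used twice. \qed

\medskip

The upper bound on $\ell$ assumed in \cite{GS} is thus unnecessary. It remains
to prove Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm3}}

We first reduce to periodic configurations and slice their energy into lines.
We then state two lemmas, deduce the theorem from them, and prove them in turn.

\subsection{Reduction to periodic boundary conditions}

Part (b) follows from part (a). Let $\s,\s^*,X$ be as in (b), let $L$ be a
large multiple of the period of $\s^*$, and let $\s^L$ be the periodic
extension defined in the proof of Theorem \ref{thm2}. The interaction of $X$
with its periodic images is $O(|X|^2L^{-p})$, and $\Hp(\s^*)=e^*L^d$. Therefore
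\[
H_X(\s)-H_X(\s^*)=\lim_{L\to\infty}\big[\Hp(\s^L)-e^*L^d\big].
\]
By locality, $\DD(\s^L)=\DD(\s)$ for large $L$, so (a) gives (b). From now on
$\s$ is $L$-periodic.

\subsection{Slicing}\label{sec:slice}

For an $L$-periodic sequence $\eta\in\{\pm1\}^\Z$, let $D_\eta(n)$ be the
number of $t \bmod L$ with $\eta_t\ne\eta_{t+n}$, and define
\begin{equation}\label{E}
E(\eta)=2JD_\eta(1)-2\sum_{n\ge1}v(n)D_\eta(n).
\end{equation}
We claim that
\begin{equation}\label{slice}
\Hp(\s)\ge\sum_\eta E(\eta)+2^{1-p/2}N_c,
\end{equation}
where $\eta$ ranges over the restrictions of $\s$ to the $dL^{d-1}$ lines
parallel to the axes.

\medskip

{\bf Proof of \eqref{slice}.} The function $D$ in \eqref{Hper} is even and
vanishes at $0$, so the lines in direction $i$ contribute
$2JD(\ue_i)-\sum_{z\ne0}|z|^{-p}D(z_i\ue_i)$. Consequently
\begin{equation}\label{exact}
\Hp(\s)-\sum_\eta E(\eta)
=\sum_{z\ne0}\frac1{|z|^p}\Big[\sum_{i=1}^dD(z_i\ue_i)-D(z)\Big].
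\end{equation}
If $\s_x\ne\s_{x+z+z'}$, then $\s_x\ne\s_{x+z}$ or $\s_{x+z}\ne\s_{x+z+z'}$.
Hence $D(z+z')\le D(z)+D(z')$, and all terms in \eqref{exact} are nonnegative.
We keep only those with $z=\pm\ue_i\pm\ue_j$, $i<j$. For given $i,j$, these
four terms add up to
\[
2^{1-p/2}\big[2D(\ue_i)+2D(\ue_j)-D(\ue_i+\ue_j)-D(\ue_i-\ue_j)\big].
\]
The bracket is the sum, over the unit squares parallel to $\ue_i$ and $\ue_j$,
of the number of broken sides minus the number of diagonals joining opposite
spins. This difference is $1$ for a corner with two broken sides, $4$ for a
corner with four, and $0$ for any other square. \qed

\subsection{Lower bounds on the line energies}

\begin{lemma}\label{lm1}
There is $\kappa=\kappa(d,p,J)>0$ such that, for every $L$-periodic $\s$,
\[
\sum_\eta E(\eta)\ge\sum_x\sum_{i=1}^d\es(h_i(x))+\kappa N_m .
\]
\end{lemma}

\begin{lemma}\label{lm2}
For every $L$-periodic $\s$,
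\[
\sum_x\sum_{i=1}^d\es(h_i(x))\ge e^*L^d+\sum_xg(h(x))-|e^*|R^2N_c .
\]
\end{lemma}

Inserting the two lemmas in \eqref{slice}, we get
\[
\Hp(\s)\ge e^*L^d+\big(2^{1-p/2}-|e^*|R^2\big)N_c+\sum_xg(h(x))+\kappa N_m .
\]
By \eqref{scales}, $|e^*|R^2\asymp|\tau|^{1-1/\beta}$, which tends to zero with
$\tau$ because $\beta>1$. We choose $\varepsilon$ so that
$|e^*|R^2\le2^{-p/2}$, and Theorem \ref{thm3}(a) follows.

\subsection{Proof of Lemma \ref{lm1}}

\subsubsection{A telescoping identity}

The kernel $v$ is a superposition of exponentials,
\begin{equation}\label{laplace}
v(n)=\int_0^\infty e^{-\alpha n}\mu(\alpha)\,d\alpha,\qquad \mu\ge0,\qquad
\mu(\alpha)\asymp\alpha^{p-d}\ \text{ on }(0,1].
\end{equation}
This known fact is derived in Appendix \ref{app}. Put
$\rho(\alpha)=\mu(\alpha)/\sinh^2(\alpha/2)$. For integers $r\ge0$,
\begin{equation}\label{geom}
\sum_{n\ge1}e^{-\alpha n}(n-r)_+=\frac{e^{-\alpha r}}{4\sinh^2(\alpha/2)} ,
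\end{equation}
and the case $r=0$ shows that $\int_0^\infty\rho\,d\alpha=4J_c$.

We treat one line $\eta$ at a time. A constant line contributes zero to both
sides of the lemma. Otherwise, let $\dots<t_j<t_{j+1}<\dots$ be the midpoints
of its broken bonds, $N$ their number per period, and $l_j=t_{j+1}-t_j$ the
lengths of its runs. Since the jumps of $\eta$ alternate in sign, the indicator
of $\eta_t\ne\eta_{t+n}$ equals $\big(\sum_{j:\,t<t_j<t+n}(-1)^j\big)^2$. For
$j\le k$, exactly $(n-t_k+t_j)_+$ integers $t$ satisfy $t<t_j\le t_k<t+n$.
Expanding the square and summing over a period, we obtain
\[
D_\eta(n)=Nn+2\sum_{j=1}^N\sum_{k>j}(-1)^{k-j}(n-t_k+t_j)_+ .
\]
We insert \eqref{laplace} in \eqref{E} and sum over $n$ at fixed $\alpha$,
using \eqref{geom}. The result is
\begin{equation}\label{Eu}
E(\eta)=\tau N+\int_0^\infty\rho(\alpha)\sum_{j=1}^Nu_j\,d\alpha,\qquad
u_j=\sum_{k>j}(-1)^{k-j-1}e^{-\alpha(t_k-t_j)} .
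\end{equation}
The sequence $u_j$ is $N$-periodic and obeys $u_j=e^{-\alpha l_j}(1-u_{j+1})$.
In terms of
\[
b_j=\frac1{1+e^{\alpha l_j}},\qquad \delta_j=u_j-u_{j+1},
\]
this recursion reads $u_j=b_j(1+\delta_j)$. It follows that
$\frac12(u_j^2-u_{j+1}^2)=u_j\delta_j-\frac12\delta_j^2
=(u_j-b_j)+(b_j-\frac12)\delta_j^2$, that is,
\begin{equation}\label{tele}
u_j=b_j+\tfrac12\big(u_j^2-u_{j+1}^2\big)+\big(\tfrac12-b_j\big)\delta_j^2 .
\end{equation}
The middle term sums to zero over a period, and the last one is nonnegative.

If all $l_j$ equal $h$, then $\delta_j=0$. As \eqref{exact} vanishes for
$\s^{(h)}$, we recover from \eqref{Eu} the stripe energy of
\cite[Appendix A]{GLS}:
\begin{equation}\label{es}
h\,\es(h)=\tau+\varphi(h),\qquad
\varphi(h)=\int_0^\infty\frac{\rho(\alpha)}{1+e^{\alpha h}}\,d\alpha .
\end{equation}
For general $\eta$, equations \eqref{Eu}--\eqref{es} give
\begin{equation}\label{chess}
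E(\eta)=\sum_{j=1}^Nl_j\,\es(l_j)
+\int_0^\infty\rho(\alpha)\sum_{j=1}^N\big(\tfrac12-b_j\big)\delta_j^2\,d\alpha .
\end{equation}
Summed over all lines, the first term is $\sum_x\sum_i\es(h_i(x))$. This
proves the lemma if the optimal width is unique.

If it is not, we use the remainder. We have
$\frac12-b_j\ge\frac12\tanh\frac\alpha2$. Moreover
$b_j-b_{j+1}=(1-b_j)\delta_j+b_{j+1}\delta_{j+1}$, so that
$\sum_j(b_j-b_{j+1})^2\le4\sum_j\delta_j^2$. The integral in \eqref{chess} is
therefore at least $\sum_jK(l_j,l_{j+1})$, where
\[
K(h,h')=\frac18\int_0^\infty\rho(\alpha)\tanh\frac\alpha2\,
\Big(\frac1{1+e^{\alpha h}}-\frac1{1+e^{\alpha h'}}\Big)^2d\alpha
\]
is positive for $h\ne h'$. We take for $\kappa$ the minimum of $K$ over the
finitely many pairs of distinct optimal widths. \qed

\subsubsection{The optimal width}\label{sec:width}

We now derive \eqref{scales} and \eqref{long} from \eqref{es}. The function
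$\varphi$ is positive and decreasing. Since $\rho$ is integrable and
$\rho(\alpha)\asymp\alpha^{\beta-1}$ on $(0,1]$, we have
$\varphi(h)\asymp h^{-\beta}$ for $h\ge1$. Below, $c$ and $C$ are positive
constants depending only on $d$ and $p$.

For $h=\lceil C|\tau|^{-1/\beta}\rceil$ with $C$ large we have
$\varphi(h)\le|\tau|/2$, and hence $\es(h)\le-c|\tau|^{1+1/\beta}$. As
$\es(h)\to0$ for $h\to\infty$, the minimum $e^*$ is attained, at finitely many
widths, and $|e^*|\ge c|\tau|^{1+1/\beta}$. Any optimal width satisfies
$0<h^*|e^*|=|\tau|-\varphi(h^*)$. This gives $\varphi(h^*)<|\tau|$ and
$h^*<|\tau|/|e^*|$, so that
\[
c|\tau|^{-1/\beta}\le h^*<|\tau|/|e^*|\le C|\tau|^{-1/\beta}.
\]
In view of \eqref{R}, this proves \eqref{scales}. For $h\ge h^*$ we have
$0<\varphi(h)\le\varphi(h^*)<|\tau|$, which proves \eqref{long}.

\subsection{Proof of Lemma \ref{lm2}}

Call the direction $i$ {\it active} at $x$ if $\s$ is not constant on
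$\{x,x+\ue_i,\dots,x+R\ue_i\}$. Along a run of finite length $h$, the direction
of the run is active exactly at the last $\min\{h,R\}$ sites. We share the
energy $h\,\es(h)$ of the run equally among these sites, by setting
\[
w_i(x)=\begin{cases}
\es(h_i(x))\max\{1,h_i(x)/R\}&\text{if $i$ is active at $x$},\\
0&\text{otherwise}.\end{cases}
\]
A constant line has no active sites, and $\es(\infty)=0$. Thus
$\sum_xw_i(x)=\sum_x\es(h_i(x))$. If $h_i(x)\le R$, then $i$ is active and
$w_i(x)=\es(h_i(x))$. If $h_i(x)>R$, then $w_i(x)\ge\tau/R\ge e^*/2$ by
\eqref{long} and \eqref{R}. In both cases
\begin{equation}\label{w}
w_i(x)\ge e^*+g(h_i(x))\ge e^* .
\end{equation}

Let $a(x)$ be the number of active directions at $x$. We single out one
direction $j$. If $h(x)\le R$, we choose it with $h_j(x)=h(x)$; it is then
active. If $h(x)>R$, we choose any active direction, or an arbitrary one if
$a(x)=0$. In either case $g(h_j(x))=g(h(x))$, and there remain
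$(a(x)-1)_+\le\binom{a(x)}2$ other active directions. Since inactive directions
contribute zero, \eqref{w} yields
\begin{equation}\label{site}
\sum_{i=1}^dw_i(x)\ge e^*+g(h(x))-|e^*|\binom{a(x)}2 .
\end{equation}

Finally, suppose that two directions $i<j$ are active at $x$. On the square
\[
\{x+m\ue_i+n\ue_j:\ 0\le m,n\le R\}
\]
the configuration depends on both coordinates, so by (F) this square contains a
corner. A given corner determines $i$ and $j$, and lies in $R^2$ such squares.
Hence $\sum_x\binom{a(x)}2\le R^2N_c$, and summing \eqref{site} over $x$
completes the proof. \qed

\appendix
\section{The one-dimensional kernel}\label{app}

For completeness we prove \eqref{laplace}. Here $c$ is a positive constant that
depends only on $d$ and $p$ and may change from line to line. All integrands
are nonnegative. We insert
$r^{-p}=c\int_0^\infty t^{p/2-1}e^{-tr^2}dt$ in \eqref{v} and apply the Poisson
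summation formula
$\sum_ye^{-t|y|^2}=(\pi/t)^{(d-1)/2}\sum_ke^{-\pi^2|k|^2/t}$, where
$y,k\in\Z^{d-1}$. This gives
\begin{align*}
v(n)&=c\sum_k\int_0^\infty t^{(p-d-1)/2}\,e^{-tn^2-\pi^2|k|^2/t}\,dt\\
&=c\sum_k\int_0^\infty ds\,s^{(p-d)/2}
\int_0^\infty t^{-3/2}\,e^{-tn^2-(s+\pi^2|k|^2)/t}\,dt ,
\end{align*}
as one checks by performing the $s$-integral. With
$\alpha=2(s+\pi^2|k|^2)^{1/2}$, the inner integral has the classical value
$2\sqrt\pi\,\alpha^{-1}e^{-\alpha n}$. Changing variables from $s$ to $\alpha$,
we obtain \eqref{laplace} with
\[
\mu(\alpha)=c\sum_{k\in\Z^{d-1}}\big(\alpha^2-4\pi^2|k|^2\big)_+^{(p-d)/2}.
\]
For $\alpha\le2\pi$ only $k=0$ contributes, and $\mu(\alpha)=c\,\alpha^{p-d}$.

\end{document}
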